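# The eigenvalue law for mixed-state localization operators on non-unimodular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halvdansson stated an eigenvalue-counting law for mixed-state localization operators on the affine group. Schroth disproved it and showed that, under mild assumptions, such a law characterizes Følner sequences in unimodular groups. We find the law that holds without unimodularity. The constant tr S is the mean of a probability measure built from the Duflo–Moore operator, and it must be replaced by a quantile of that measure. On connected groups we characterize the sequences of sets that obey the new law. We compute the true limit for Halvdansson's dilations of an arbitrary set. We also show that the limit law is extremal, through a sharp trace inequality that strengthens the Berezin–Lieb inequality.

## 1. Setting and previous results

Let $G$ be a σ-compact locally compact group with identity $e$ and left Haar measure $dx$. Write $|E|$ for the measure of $E$, and define the modular function by $|Ex|=\Delta(x)|E|$. Sets denoted $E$ or $E_n$ are Borel sets of finite positive measure.

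Let $\sigma$ be an irreducible square-integrable unitary representation on a separable Hilbert space $\mathcal H$. By Duflo and Moore [DM], there is a positive injective self-adjoint operator $K$ with the following properties. For $\xi\neq0$, the function $\langle\sigma(\cdot)\eta,\xi\rangle$ is in $L^2(G)$ exactly when $\eta\in\operatorname{dom}K^{-1/2}$. Moreover,
$$\sigma(x)^*K\sigma(x)=\Delta(x)K,\tag{1}$$
$$\int_G\langle\sigma(x)\eta_1,\xi_1\rangle\overline{\langle\sigma(x)\eta_2,\xi_2\rangle}\,dx=\langle K^{-1/2}\eta_1,K^{-1/2}\eta_2\rangle\langle\xi_2,\xi_1\rangle .\tag{2}$$

Fix a *density operator* in the sense of [H]. This is a positive trace-class operator $S=\sum_l\psi_l\otimes\psi_l$ with $\sum_l\|K^{-1/2}\psi_l\|^2=1$. Put
$$S_x=\sigma(x)S\sigma(x)^*,\qquad A_f=\int_Gf(x)S_x\,dx,\qquad A_E=A_{1_E}.$$
By (2), the integral converges weakly for bounded $f$, and $0\le A_f\le A_g\le A_1=I$ when $0\le f\le g\le1$. For integrable $f$ we have $\|A_f\|_{\mathcal S^1}\le\operatorname{tr}S\,\|f\|_1$ and $\operatorname{tr}A_f=\operatorname{tr}S\int f$.

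The papers [H, S] use the right Haar measure $\mu_r(\Omega)=|\Omega^{-1}|$. Their operator $\chi_\Omega\star S$ is our $A_{\Omega^{-1}}$.

Let $N(A,t)$ be the number of eigenvalues of $A$ greater than $t$, with multiplicity. The law in question is
$$\frac{N(A_{E_n},1-\delta)}{|E_n|}\longrightarrow\operatorname{tr}S\qquad\text{for all }\delta\in(0,1).\tag{3}$$
The following is known.

* For the Heisenberg group and dilates of a fixed domain, (3) is due to Feichtinger and Nowak [FN] in rank one, and to Luef and Skrettingland [LS] in general.
* Halvdansson [H, Theorem 5.14] stated (3) for dilates of a compact domain in the affine group. He also proved the Berezin–Lieb inequality $\operatorname{tr}\Phi(A_f)\le\operatorname{tr}S\int\Phi(f)$ for nonnegative convex $\Phi$.
* The strongest general result I know is Schroth's [S]. Under mild assumptions on the group and the sets, (3) holds if and only if $G$ is unimodular and the sets form a Følner sequence. In particular, the affine statement in [H] is false.
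* For hyperbolic discs and Cauchy wavelets, the eigenvalues are explicit [DP], and fine asymptotics are known [FL]. For discs and more general windows, the variance $\operatorname{tr}(A_E-A_E^2)$ is studied in [DL, ABJ].
* The Szegő theorems of [CM] concern a different, semiclassical limit, in which the symbol is fixed and the Hilbert space varies.

These results leave open what replaces (3) on a non-unimodular group.

## 2. New results

Define a probability measure $p$ on $(0,\infty)$, its tail $m$, and the inverse tail $q$ by
$$p(B)=\sum_l\|1_B(K)K^{-1/2}\psi_l\|^2,\qquad m(r)=p((r,\infty)),\qquad q(t)=\operatorname{Leb}\{r>0:m(r)>t\}.$$
By (1), every bounded Borel function $g$ satisfies
$$\operatorname{tr}(g(K)S_x)=\int\kappa\,g(\Delta(x)\kappa)\,dp(\kappa).\tag{4}$$
Thus $\operatorname{tr}S$ is the **mean** of $p$, while $q(1-\delta)$ is its **$\delta$-quantile**.

If $G$ is unimodular, then $K$ is scalar, $p$ is a point mass, and $q\equiv\operatorname{tr}S$ on $(0,1)$. If $G$ is connected and not unimodular, then $p$ has no atoms. Indeed, by (1), one eigenvalue of $K$ would produce uncountably many.

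We always have $|Ex\,\triangle\,E|\ge|1-\Delta(x)|\,|E|$. Call $(E_n)$ a *modular Følner sequence* if this bound is asymptotically attained:
$$\frac{|E_nx\,\triangle\,E_n|}{|E_n|}\longrightarrow|1-\Delta(x)|\qquad\text{for every }x\in G.$$
For unimodular groups this is the usual Følner condition.

**Theorem 1 (the eigenvalue law).** *Consider the following conditions.*

* *(a) $(E_n)$ is a modular Følner sequence.*
* *(b) $|E_n|^{-1}\operatorname{tr}\Phi(A_{E_n})\to\int_0^\infty\Phi(m(r))\,dr$ whenever $\Phi(t)=tg(t)$ with $g\in C[0,1]$.*
* *(c) $|E_n|^{-1}N(A_{E_n},t)\to q(t)$ at every continuity point $t\in(0,1)$ of $q$.*
* *(d) $|E_n|^{-1}\operatorname{tr}A_{E_n}^2\to\int_0^\infty m(r)^2\,dr$.*

*Then (a)⇒(b)⇒(c)⇒(d). If $G$ is connected or $S$ is injective, all four conditions are equivalent. Modular Følner sequences exist if and only if $G$ is amenable.*

The affine, shearlet, similitude and affine Poincaré groups considered in [H] are solvable, so all of them have such sequences.

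Next let $G$ be the affine group, with
$$(b,a)(b',a')=(b+ab',aa'),\qquad dx=\frac{db\,da}{a^2},\qquad d\mu_r=\frac{db\,da}a,\qquad\Delta(b,a)=\frac1a.$$
It acts on $L^2(0,\infty)$ by $\sigma(b,a)\psi(\xi)=\sqrt a\,e^{-2\pi ib\xi}\psi(a\xi)$. Here $K$ is multiplication by $\xi$, and $dp=\sum_l|\psi_l(\kappa)|^2\,d\kappa/\kappa$. The dilates used in [H] are $R\Omega=\{(Rb,a^R):(b,a)\in\Omega\}$, and $\mu_r(R\Omega)=R^2\mu_r(\Omega)$.

**Theorem 2 (the true affine limit).** *Let $\Omega$ be any Borel subset of the affine group with $0<\mu_r(\Omega)<\infty$, and put*
$$F_\Omega(b,a)=p\{\kappa:(b/\kappa,a)\in\Omega\}.$$
*For $\Phi$ as in (b), as $R\to\infty$,*
$$R^{-2}\operatorname{tr}\Phi(\chi_{R\Omega}\star S)\longrightarrow\int\Phi(F_\Omega)\,d\mu_r.$$
*Also $R^{-2}N(\chi_{R\Omega}\star S,t)\to\mu_r\{F_\Omega>t\}$ for every $t\in(0,1)$ with $\mu_r\{F_\Omega=t\}=0$.*

For example, suppose each nonempty section $\{b:(b,a)\in\Omega\}$ is an interval containing $0$. Then the last limit equals $q(t)\mu_r(\Omega)$. In general the limit depends on the shape of $\Omega$.

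The next theorem is non-asymptotic. Let $\mathcal L$ be the class of continuous $\Phi:[0,1]\to\mathbb R$ with $\Phi(0)=0$ that are $C^1$ on $(0,1)$ and have operator monotone derivative there. It contains
$$t^\alpha\ (1\le\alpha\le2),\qquad-t^\alpha\ (0<\alpha\le1),\qquad-\log(1+zt)\ (z>-1),\qquad t\log t+(1-t)\log(1-t).$$
Such functions are convex, so $\Phi(t)\le\Phi(1)t$. The traces and integrals below are therefore defined in $[-\infty,\infty)$.

**Theorem 3 (sharp trace inequality).** *Let $G$ be any group as in Section 1, and let $\Phi\in\mathcal L$. Let $f:G\to[0,1]$ be integrable, with decreasing rearrangement $f^*$ on $(0,\infty)$. Then*
$$\operatorname{tr}\Phi(A_f)\le\int_0^\infty\Phi(M_f(r))\,dr,\qquad M_f(r)=\int f^*(r/\kappa)\,dp(\kappa).\tag{5}$$
*In particular, every set $E$ satisfies*
$$\operatorname{tr}\Phi(A_E)\le|E|\int_0^\infty\Phi(m(r))\,dr.\tag{6}$$
*If $G$ is amenable and $\Phi'(0+)>-\infty$, the constant in (6) is optimal for every $S$. For each $\alpha>2$, inequality (6) with $\Phi(t)=t^\alpha$ fails on the affine group for some $S$ and $E$.*

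By Jensen's inequality, the right side of (5) is at most $\operatorname{tr}S\int\Phi(f)$. So on the class $\mathcal L$, inequality (5) strengthens the Berezin–Lieb inequality. For instance, Berezin–Lieb gives only $\operatorname{tr}(A_E-A_E^2)\ge0$, whereas (6) gives
$$\operatorname{tr}(A_E-A_E^2)\ge\frac{|E|}2\iint|\kappa-\kappa'|\,dp(\kappa)\,dp(\kappa').$$

**Corollary 4 (optimal accumulation at 1).** *Let $\kappa_0=\inf\operatorname{supp}p$. Then*
$$\lim_{\delta\downarrow0}\ \sup_E\frac{N(A_E,1-\delta)}{|E|}\le\kappa_0,$$
*with equality if $G$ is amenable. Consequently, (3) can hold along some sequence only if $p$ is a point mass. For amenable $G$ this condition is also sufficient.*

For connected groups, Theorem 1 and Corollary 4 recover Schroth's characterization.

For disconnected groups, unimodularity is not necessary for (3). The solvable non-unimodular group $\mathbb Q_2\rtimes\mathbb Q_2^\times$ acts on $L^2(\mathbb Q_2)$ with $K$ a multiple of $|\xi|_2$. A window supported in $\{|\xi|_2=1\}$ makes $p$ a point mass.

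## 3. Symbols that depend only on the modular function

**Lemma 5.** *Let $h$ be a bounded Borel function on $(0,\infty)$. Then $A_{h\circ\Delta}=\tilde h(K)$, where $\tilde h(r)=\int h(r/\kappa)\,dp(\kappa)$.*

*Proof.* Fix $\xi\in\mathcal H$. Both $\langle A_{h\circ\Delta}\xi,\xi\rangle$ and $\langle\tilde h(K)\xi,\xi\rangle$ are integrals of $h$ against finite positive measures on $(0,\infty)$. By Fourier uniqueness, it suffices to compare them for $h(u)=u^{i\tau}$, $\tau\in\mathbb R$.

By (1), $\Delta(x)^{i\tau}\sigma(x)=K^{i\tau}\sigma(x)K^{-i\tau}$. Hence (2) gives
$$\begin{aligned}\int\Delta(x)^{i\tau}|\langle\sigma(x)\psi_l,\xi\rangle|^2dx&=\int\langle\sigma(x)K^{-i\tau}\psi_l,K^{-i\tau}\xi\rangle\overline{\langle\sigma(x)\psi_l,\xi\rangle}\,dx\\&=\langle K^{-i\tau}K^{-1/2}\psi_l,K^{-1/2}\psi_l\rangle\,\langle K^{i\tau}\xi,\xi\rangle.\end{aligned}$$
The sum over $l$ is $\int\kappa^{-i\tau}dp(\kappa)\,\langle K^{i\tau}\xi,\xi\rangle=\langle\tilde h(K)\xi,\xi\rangle$. ∎

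## 4. A Szegő criterion, and the proof of Theorem 2

We view $E_n$ from a typical one of its points, in the spirit of Benjamini–Schramm convergence.

**Proposition 6.** *Let $c_n>0$, let $(Y,\nu)$ be σ-finite, and let $W\subset(0,\infty)\times Y$ be product measurable and of finite measure for $du\,d\nu$. Suppose that for all $j\ge0$ and $z_0,\dots,z_j\in G$,*
$$c_n^{-1}\Big|\bigcap_{i=0}^jE_nz_i^{-1}\Big|\longrightarrow\int_Y\int_0^\infty\prod_{i=0}^j1_W(u\Delta(z_i),y)\,du\,d\nu(y).\tag{7}$$
*Put $F(r,y)=\int1_W(r/\kappa,y)\,dp(\kappa)$. Then, for $\Phi(t)=tg(t)$ with $g\in C[0,1]$,*
$$c_n^{-1}\operatorname{tr}\Phi(A_{E_n})\to\iint\Phi(F)\,dr\,d\nu .$$
*If $t\in(0,1)$ and $\{F=t\}$ is null, then $c_n^{-1}N(A_{E_n},t)$ tends to the measure of $\{F>t\}$.*

*Proof.* For measurable $h:G\to[0,1]$, put $\Psi(h)=\operatorname{tr}(S\,g(A_h))$. Since $\sigma(x)^*A_E\sigma(x)=A_{x^{-1}E}$,
$$\operatorname{tr}\Phi(A_E)=\int_E\operatorname{tr}(S_x\,g(A_E))\,dx=\int_E\Psi(1_{x^{-1}E})\,dx.$$
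Let $h_{u,y}(z)=1_W(u\Delta(z),y)$. Lemma 5 gives $A_{h_{u,y}}=F(uK,y)$. By (4) and the substitution $r=u\kappa$,
$$\iint_W\Psi(h_{u,y})\,du\,d\nu=\iint_W\int\kappa\,g(F(u\kappa,y))\,dp\,du\,d\nu=\iint F\,g(F)\,dr\,d\nu.$$
So we must show
$$c_n^{-1}\int_{E_n}\Psi(1_{x^{-1}E_n})\,dx\longrightarrow\iint_W\Psi(h_{u,y})\,du\,d\nu.\tag{8}$$

By (7), $|E_n|/c_n$ converges to the measure of $W$. Hence (8) holds for constant $\Psi$, and it is preserved under limits of functionals $\Psi$ that are uniform in $h$. By the Weierstrass theorem we may assume $g(t)=t^j$ with $j\ge1$.

For compact $C\subset G$,
$$\Psi(h1_C)=\int_{C^j}\operatorname{tr}(SS_{z_1}\cdots S_{z_j})\,h(z_1)\cdots h(z_j)\,dz_1\cdots dz_j .$$
For the functional $h\mapsto\Psi(h1_C)$, statement (8) follows from (7) with $z_0=e$ and dominated convergence. It remains to prove that $\Psi(h1_C)\to\Psi(h)$ uniformly in $h$ as $C$ exhausts $G$.

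Let $V\subset\mathcal H$ be totally bounded. Since $0\le A_h-A_{h1_C}\le A_{1_{G\setminus C}}\le I$,
$$\|(A_h-A_{h1_C})\xi\|^2\le\langle A_{1_{G\setminus C}}\xi,\xi\rangle\longrightarrow0\quad\text{uniformly in }h\text{ and }\xi\in V.\tag{9}$$
The vectors $A_{h1_C}\xi$ lie in $|C|$ times the closed convex hull of the totally bounded set $\{0\}\cup\{S_z\xi:z\in C,\ \xi\in V\}$. Together with (9), this shows that $\{A_h\xi:0\le h\le1,\ \xi\in V\}$ is totally bounded.

By induction, $\{A_h^i\psi_l:0\le h\le1\}$ is totally bounded for each $i$ and $l$. Apply (9) to the identity
$$A_h^j-A_{h1_C}^j=\sum_{i=0}^{j-1}A_{h1_C}^{j-1-i}(A_h-A_{h1_C})A_h^i.$$
This gives $\sup_h\|(A_h^j-A_{h1_C}^j)\psi_l\|\to0$ for each $l$. Since $\sum_l\|\psi_l\|^2<\infty$ and all the operators are contractions, the required uniform convergence follows.

For the counting statement, approximate $1_{(t,1]}$ from above and below by continuous functions that vanish near $0$. ∎

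**Proof of Theorem 2.** Let $E_R=(R\Omega)^{-1}$. Write $z_i^{-1}=(b_i,a_i)$, so that $a_i=\Delta(z_i)$. Then
$$\Big|\bigcap_iE_Rz_i^{-1}\Big|=\mu_r\{x:z_i^{-1}x\in R\Omega\text{ for all }i\}.$$
Substituting $x=(Rb,a^R)$ gives
$$R^{-2}\Big|\bigcap_iE_Rz_i^{-1}\Big|=\iint\prod_i1_\Omega\big(a_ib+b_i/R,\ a_i^{1/R}a\big)\frac{db\,da}a\longrightarrow\iint\prod_i1_\Omega(a_ib,a)\frac{db\,da}a .$$
The limit holds by continuity of translations in $L^1(\mathbb R^2)$, in the coordinates $(b,\log a)$.

This is (7) with $Y=\{\pm1\}\times(0,\infty)$, with $\nu$ equal to counting measure times $da/a$, and with $W=\{(u,s,a):(su,a)\in\Omega\}$. Here $F(r,s,a)=F_\Omega(sr,a)$. Apply Proposition 6 along any sequence $R_n\to\infty$. ∎

## 5. Proof of Theorem 1

Put
$$\rho_E(x)=\frac{|Ex\,\triangle\,E|}{|E|},\qquad d_E(x)=\rho_E(x)-|1-\Delta(x)|\ge0.$$
We have $d_E(x^{-1})=d_E(x)/\Delta(x)$, and $d_E(x)=2|Ex\setminus E|/|E|$ when $\Delta(x)\le1$. Hence (a) is equivalent to
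$$|E_nx\setminus E_n|=o(|E_n|)\qquad\text{whenever }\Delta(x)\le1.\tag{10}$$

The next lemma adapts an averaging argument for ordinary Følner sequences; compare [S, §3].

**Lemma 7.** *Let $O$ be an open neighbourhood of $e$. If $\int_Cd_{E_n}\to0$ for every compact $C\subset O$, then $d_{E_n}\to0$ at every point of $O$.*

*Proof.* Let $z\in O$. Comparing $E_nz$ and $E_n$ with $E_nyz$ gives
$$\rho_{E_n}(z)\le\Delta(z)\rho_{E_n}(y)+\rho_{E_n}(yz).$$
Average over $y$ in a compact neighbourhood $V$ of $e$ with $V\cup Vz\subset O$. This gives
$$\limsup_n\rho_{E_n}(z)\le\sup_{y\in V}\big(\Delta(z)|1-\Delta(y)|+|1-\Delta(yz)|\big).$$
As $V$ shrinks, the right side tends to $|1-\Delta(z)|$. ∎

**(a)⇒(b).** Given $z_0,\dots,z_j$, relabel them so that $\Delta(z_0)$ is largest. By (10),
$$|E_nz_0^{-1}\setminus E_nz_i^{-1}|=\Delta(z_i)^{-1}|E_nz_0^{-1}z_i\setminus E_n|=o(|E_n|).$$
Hence $|\bigcap_iE_nz_i^{-1}|/|E_n|\to\min_i\Delta(z_i)^{-1}$. This is (7) with $c_n=|E_n|$, with $Y$ a point, and with $W=(0,1)$. In this case $F=m$.

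**(b)⇒(c).** The function $q$ is continuous at $t$ exactly when $\{m=t\}$ is null. Approximate $1_{(t,1]}$ as at the end of Proposition 6.

**(c)⇒(d).** We have $\operatorname{tr}A_E^2=\int_0^12tN(A_E,t)\,dt$ and $tN(A_E,t)\le|E|\operatorname{tr}S$. Dominated convergence gives the limit $\int_0^12tq(t)\,dt=\int m^2$.

**(d)⇒(a).** The function $k(z)=\operatorname{tr}(SS_z)$ is continuous and nonnegative, and $k(e)>0$. We have
$$\operatorname{tr}A_E^2=\int k(z)\,|E\cap Ez^{-1}|\,dz,\qquad\frac{|E\cap Ez^{-1}|}{|E|}=\min(1,\Delta(z)^{-1})-\frac{d_E(z)}{2\Delta(z)}.$$
By Lemma 5 and (4),
$$\int k(z)\min(1,\Delta(z)^{-1})\,dz=\iint\min(\kappa,\kappa')\,dp(\kappa)\,dp(\kappa')=\int_0^\infty m^2.$$
Therefore
$$\int_0^\infty m^2-\frac{\operatorname{tr}A_E^2}{|E|}=\int_G\frac{k(z)\,d_E(z)}{2\Delta(z)}\,dz .$$
So (d) and Lemma 7 give $d_{E_n}\to0$ on $O=\{k>0\}$. If $S$ is injective, then $k(z)=\|S^{1/2}S_z^{1/2}\|_{\mathcal S^2}^2>0$ everywhere, and (a) follows.

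Now suppose $G$ is connected. Let $\Sigma=\{x:|E_nx\setminus E_n|=o(|E_n|)\}$. This set contains $O\cap\{\Delta\le1\}$. It is closed under products, because
$$|Exy\setminus E|\le\Delta(y)|Ex\setminus E|+|Ey\setminus E|.$$
If $G$ is unimodular, connectedness gives $\Sigma=G$.

Otherwise we use a standard consequence of the Gleason–Yamabe theorem: the one-parameter subgroups of a connected locally compact group generate a dense subgroup (see [HM]). So $\Delta$ is nontrivial on some one-parameter subgroup $\gamma$, which we parametrize so that $\log\Delta(\gamma(s))=-s$.

The map $x\mapsto x\gamma(\log\Delta(x))$ sends $G$ continuously onto $G_1=\ker\Delta$. Hence $G_1$ is connected, and so $G_1\subset\Sigma$. Also $\gamma(s)\in\Sigma$ for small $s\ge0$, and hence for all $s\ge0$. Thus $\{\Delta\le1\}=G_1\gamma([0,\infty))\subset\Sigma$, which is (10).

**Existence.** The standard facts on amenability used here are in [BHV, Appendices F and G].

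Suppose $G$ is amenable, and fix a compact set $C$ and $\varepsilon>0$. Reiter's property, written for right translations, gives $f\ge0$ with $\int f=1$ and
$$\|\Delta(z)^{-1}f(\cdot\,z^{-1})-f\|_1\le\varepsilon\qquad(z\in C).$$
Following Namioka's level-set argument, put $L_t=\{f>t\}$. Then $\int_0^\infty|L_t|\,dt=1$. Omitting null level sets, for $z\in C$ we get
$$\int_0^\infty|L_t|\,d_{L_t}(z)\,dt=\|f(\cdot\,z^{-1})-f\|_1-|1-\Delta(z)|\le\varepsilon\Delta(z).$$
So some $L_t$ of finite positive measure satisfies $\int_Cd_{L_t}\le\varepsilon\int_C\Delta$. Let $C$ run through an exhaustion of $G$, and let $\varepsilon\to0$ fast enough. Lemma 7 with $O=G$ shows that the resulting sets satisfy (a).

Conversely, assume (a). The unit vectors $|E_n|^{-1/2}1_{E_n}$ are asymptotically invariant under each element of $G_1=\ker\Delta$ in the right regular representation $\varrho$ of $G$. By dominated convergence, $|\int\phi|\le\|\varrho|_{G_1}(\phi)\|$ for all $\phi\in L^1(G_1)$.

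So the trivial representation of $G_1$ is weakly contained in $\varrho|_{G_1}$, which in turn is weakly contained in the regular representation of $G_1$. By Hulanicki's theorem, $G_1$ is amenable. Since $G/G_1$ is abelian, $G$ is amenable. ∎

**Example (hyperbolic discs).** On the affine group put $u=1/a$, so that Haar measure is $db\,du$. The hyperbolic disc of radius $R$ about $e$ is $\{(1+b^2)u+1/u<T\}$, where $T=2\cosh R$.

In the coordinates $(b,v)=(b,u/T)$, the disc is $\{(1+b^2)v+1/(T^2v)<1\}$. These sets increase to $\{(1+b^2)v<1\}$, which has finite area. Right multiplication by $x=(b',a')$ becomes
$$(b,v)\mapsto\big(b+b'/(Tv),\ \Delta(x)v\big).$$
If $\Delta(x)\le1$, this map sends each fixed point of the limit set into the disc once $R$ is large. Dominated convergence gives (10). Hence (b) and (c) hold on large hyperbolic discs for every density operator, and in particular for every normalized admissible wavelet.

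## 6. The trace inequality

Audenaert, Hiai and Petz [AHP] and Friedland and Gaubert [FG] linked operator monotonicity of $\Phi'$ to supermodularity of $\operatorname{tr}\Phi$. We combine that mechanism with an argument modelled on the chain rule for entropy. We build up the symbol in the order given by $\Delta$. At each step we compare the part already built with the whole "past", whose operator is known from Lemma 5.

Let $\Phi\in C^1[0,1]$ be convex with $\Phi(0)=0$. For trace-class operators $0\le A,B\le I$, Klein's inequality states
$$\operatorname{tr}\Phi(B)-\operatorname{tr}\Phi(A)\le\operatorname{tr}\big(\Phi'(B)(B-A)\big).\tag{11}$$
To prove it, take an orthonormal eigenbasis $B\xi_i=\beta_i\xi_i$ and sum the inequalities
$$\langle\Phi(A)\xi_i,\xi_i\rangle\ge\Phi(\langle A\xi_i,\xi_i\rangle)\ge\Phi(\beta_i)+\Phi'(\beta_i)\langle(A-B)\xi_i,\xi_i\rangle.$$
In particular, $\operatorname{tr}\Phi$ is Lipschitz for the trace norm.

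**Proof of (5) when $\Phi\in\mathcal L\cap C^1[0,1]$.** Since $\operatorname{tr}A_f=\int M_f$, we may add a linear function to $\Phi$ and assume $\Phi'\ge0$.

For $t\in(0,1)$, put $v(t)=|\{f>t\}|$. Fix $\varepsilon>0$ and let $w(t)=v(t)+\varepsilon(1-t)$. This function is finite, positive and strictly decreasing. Give $(0,\infty)\times(0,1)$ the probability measure $\mathbb P=p\otimes dt$, and set
$$Z(\kappa,t)=\kappa w(t),\qquad M(r)=\mathbb P(Z>r).$$
Since $w$ is injective, $Z$ has no atoms, so $M$ is continuous. Also $M_f(r)=\mathbb P(\kappa v(t)>r)\le M(r)$, and therefore
$$\|M-M_f\|_{L^1(0,\infty)}=\tfrac\varepsilon2\operatorname{tr}S.\tag{12}$$

For $s>0$ define
$$f_s(x)=\operatorname{Leb}\{t\in(0,f(x)):\Delta(x)<sw(t)\},\qquad h_s(u)=\operatorname{Leb}\{t\in(0,1):u<sw(t)\}.$$
The functions $f_s$ increase with $s$. In $L^1(G)$ they tend to $0$ as $s\to0$ and to $f$ as $s\to\infty$. Since $f_s\le h_s\circ\Delta$, Lemma 5 gives
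$$A_{f_s}\le M(K/s).\tag{13}$$

Fix $\theta>1$ and put $B_j=A_{f_{\theta^j}}$ for $j\in\mathbb Z$. Then
$$B_j-B_{j-1}=\iint_{X_j}S_x\,dx\,dt\ge0,\qquad X_j=\Big\{(x,t):0<t<f(x),\ \theta^{j-1}\le\frac{\Delta(x)}{w(t)}<\theta^j\Big\}.$$
Apply (11), then (13) with the operator monotonicity of $\Phi'$, and then (4):
$$\begin{aligned}\operatorname{tr}\Phi(B_j)-\operatorname{tr}\Phi(B_{j-1})&\le\operatorname{tr}\big(\Phi'(M(\theta^{-j}K))\,(B_j-B_{j-1})\big)\\&=\iint_{X_j}\int\kappa\,\Phi'\big(M(\theta^{-j}\Delta(x)\kappa)\big)\,dp\,dx\,dt\\&\le\iint_{X_j}\int\kappa\,\Phi'\big(M(\kappa w(t)/\theta)\big)\,dp\,dx\,dt.\end{aligned}$$
The last step uses that $\Phi'\circ M$ is nonincreasing.

The sets $X_j$ partition $\{(x,t):0<t<f(x)\}$. The section of this set at height $t$ has measure $v(t)\le w(t)$. Summing over $j$ gives
$$\operatorname{tr}\Phi(A_f)\le\mathbb E\big[Z\,\Phi'(M(Z/\theta))\big].$$
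Let $\theta\downarrow1$, using dominated convergence. Since $M$ is continuous, the chain rule for Stieltjes integrals gives
$$\operatorname{tr}\Phi(A_f)\le\mathbb E[Z\Phi'(M(Z))]=\int_0^\infty\Big(-\int_r^\infty\Phi'(M)\,dM\Big)dr=\int_0^\infty\Phi(M(r))\,dr.$$
Finally let $\varepsilon\to0$, using (12) and the fact that $\Phi$ is Lipschitz.

**Proof of (5) for general $\Phi\in\mathcal L$.** After subtracting $\Phi'(1/2)t$, we may assume $\Phi$ is nonincreasing on $[0,1/2]$. For $0<\eta<1/2$ put
$$\Phi_\eta(t)=\Phi(\eta+(1-2\eta)t)-\Phi(\eta).$$
Then $\Phi_\eta\in\mathcal L\cap C^1[0,1]$, and $\Phi_\eta\to\Phi$ pointwise as $\eta\to0$. Convexity gives $\Phi_\eta(t)\le2\|\Phi\|_\infty t$. For $t\le1/2$ it also gives $\Phi_\eta(t)\ge\Phi((1-2\eta)t)\ge\Phi(t)$.

Only finitely many eigenvalues of $A_f$ exceed $1/2$. Using Fatou's lemma in the last step, we get
$$\operatorname{tr}\Phi(A_f)\le\liminf_{\eta\to0}\operatorname{tr}\Phi_\eta(A_f)\le\limsup_{\eta\to0}\int\Phi_\eta(M_f)\le\int\Phi(M_f).$$

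For $f=1_E$ we have $M_f(r)=m(r/|E|)$, which gives (6). If $\Phi'(0+)>-\infty$, then $\Phi(t)/t$ extends continuously to $[0,1]$. For amenable $G$, Theorem 1 then shows that the constant in (6) is optimal. The last assertion of Theorem 3 is proved in Section 7. ∎

**Proof of Corollary 4.** For $\delta\le1/4$, apply (6) to $\Phi_\delta(t)=-\log(1-(1-\delta)t)\ge0$. For $t>1-\delta$ we have $\Phi_\delta(t)\ge\log\frac1{2\delta}$. Hence
$$\sup_E\frac{N(A_E,1-\delta)}{|E|}\le\int_0^\infty\frac{\Phi_\delta(m(r))}{\log(1/(2\delta))}\,dr .$$
By convexity, $\Phi_\delta(t)\le t\log(1/\delta)$, so the integrand is at most $2m(r)$. As $\delta\to0$, the integrand tends to $1_{\{m=1\}}$, whose integral is $\kappa_0$. The left side is monotone in $\delta$, so its limit exists and is at most $\kappa_0$.

If $G$ is amenable, Theorem 1 and the bound $q\ge\kappa_0$ give equality.

If (3) holds, then the mean $\operatorname{tr}S$ of $p$ is at most $\kappa_0$, so $p$ is a point mass. Conversely, if $p$ is a point mass, then $q\equiv\operatorname{tr}S$, and (c) is exactly (3). ∎

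## 7. The exponent 2 cannot be increased

Fix $\alpha>2$ and let $\Phi(t)=|t|^\alpha$. We work on the affine group in the coordinates $(b,u)$ with $u=1/a$.

Take a real $\psi\in C_c^\infty(0,\infty)$ such that $\omega=\psi^2$ satisfies $\int\omega\,d\xi/\xi=1$. Let $S=\psi\otimes\psi$. Then $m(r)=\int_r^\infty\omega\,d\xi/\xi$, and the orbit of $\psi$ consists of the functions
$$\psi_{b,u}(\xi)=u^{-1/2}\psi(\xi/u)e^{-2\pi ib\xi}.$$
For $|\varepsilon|<1/2$ and an interval $U$, put
$$E(U)=\{(b,u):b\in U,\ 0<u<1+\varepsilon\cos2\pi b\},\qquad A(U)=A_{1_{E(U)}}.$$

**Reduction to matrices.** For $L\in\mathbb N$ we have $|E([0,L))|=L$. As $j\to\infty$ and $L-j\to\infty$, the operators $A([-j,L-j))$ converge strongly to $A(\mathbb R)$. Covariance under integer translations therefore gives, as $L\to\infty$,
$$\frac{\operatorname{tr}A([0,L))^\alpha}L=\frac1L\sum_{j=0}^{L-1}\operatorname{tr}\big(A([0,1))\,A([-j,L-j))^{\alpha-1}\big)\longrightarrow J(\varepsilon):=\operatorname{tr}\big(A([0,1))\,A(\mathbb R)^{\alpha-1}\big).$$
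So it suffices to find $\psi$ and $\varepsilon$ with $J(\varepsilon)>\int m^\alpha$.

All the functions $\psi_{b,u}$ involved are supported in $(0,D)$ for some integer $D$. Identify $L^2(0,D)$ with $L^2((0,1);\mathbb C^D)$ by evaluating at $\xi_j=\xi+j$, $0\le j<D$. Apply Parseval's identity to the sum over integer translates in $b$. It shows that $A(\mathbb R)$ acts as multiplication by the matrix
$$B_\varepsilon(\xi)_{jk}=\iint_{E([0,1))}\psi_{b,u}(\xi_j)\overline{\psi_{b,u}(\xi_k)}\,du\,db=\int_0^1e^{-2\pi i(j-k)b}\int_0^{1+\varepsilon\cos2\pi b}\psi\Big(\frac{\xi_j}u\Big)\psi\Big(\frac{\xi_k}u\Big)\frac{du}u\,db .$$
Consequently,
$$J(\varepsilon)=\iint_{E([0,1))}\langle A(\mathbb R)^{\alpha-1}\psi_{b,u},\psi_{b,u}\rangle\,du\,db=\int_0^1\operatorname{tr}\Phi(B_\varepsilon(\xi))\,d\xi.$$

**Second variation.** The matrix entries are smooth in $\varepsilon$. They and their first two derivatives are bounded uniformly in $\xi$. At $\varepsilon=0$,
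$$B_0=\operatorname{diag}(m(\xi_j)),\qquad\dot B_{jk}=\tfrac12\psi(\xi_j)\psi(\xi_k)1_{\{|j-k|=1\}},\qquad\ddot B_{jj}=-\tfrac12(\xi\omega)'(\xi_j).$$
Hence $J(0)=\int m^\alpha$ and $J'(0)=0$.

Let $\ell(s,t)=(\Phi'(s)-\Phi'(t))/(s-t)$, extended continuously to the diagonal. Since $\Phi'\in C^1$, the Daleckii–Krein formula [B, Chapter V] gives
$$\frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}\operatorname{tr}\Phi(B_\varepsilon)=\sum_j\Phi'(m(\xi_j))\ddot B_{jj}+\sum_{j,k}\ell(m(\xi_j),m(\xi_k))|\dot B_{jk}|^2.$$
Integrate in $\xi$, and integrate the first term by parts using $m'=-\omega/\xi$. The result is
$$2J''(0)=\int_0^\infty\ell(m(\xi),m(\xi+1))\,\omega(\xi)\omega(\xi+1)\,d\xi-\int_0^\infty\Phi''(m)\,\omega^2\,d\xi.\tag{14}$$

**Choice of window.** Take a real $\varphi\in C_c^\infty(1,2)$ with $\int\varphi^2d\xi/\xi=1$, and put $m_0(r)=\int_r^\infty\varphi^2d\xi/\xi$. For $n\ge2$ let
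$$\psi(\xi)=c_n\big[\varphi(n\xi)+\sqrt\alpha\,\varphi(n(\xi-1))\big],$$
where $c_n>0$ is the normalizing constant.

The second bump contributes $O(1/n)$ to $\int\omega\,d\xi/\xi$. So $c_n\to1$, $m(\cdot/n)\to m_0$ uniformly, and $m=O(1/n)$ on $[1,\infty)$. We have $\ell(s,0)=\alpha s^{\alpha-2}$, and $\Phi''(0)=0$ because $\alpha>2$. Hence (14) gives
$$2nJ''(0)\longrightarrow\big(\alpha^2-\alpha(\alpha-1)\big)\int m_0^{\alpha-2}\varphi^4\,d\xi>0.$$
Choose $n$ large, then $\varepsilon\neq0$ small, then $L$ large. The set $E([0,L))$ violates (6). This completes the proof of Theorem 3. ∎
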